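\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\RN}{\mathbb{R}^n}
\newcommand{\SL}{\sqrt{L}}
\newcommand{\EF}{\mathcal{E}_F}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of weighted estimates for area integrals]
{A short proof of the weighted $L^p$ estimates\\[2pt]
for area integrals of self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25, 47F05}
\keywords{Area integral, weighted norm inequalities, heat kernel,
Poisson semigroup, almost orthogonality}

\begin{abstract}
Gong and Yan proved weighted $L^p$ and weak-type $(1,1)$ inequalities, with an
arbitrary weight, for the heat and Poisson area integrals of a non-negative
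self-adjoint operator with Gaussian heat kernel bounds. We give a short proof
that treats the horizontal and vertical area integrals together. One almost
orthogonality argument removes the weight, and the remaining endpoint estimate
comes from expanding a square. The proof uses no finite propagation speed,
$g^*$ function, Calder\'on--Zygmund decomposition or sparse domination.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf 1.1. Background.}
Let $S$ be the Lusin area integral built from a smooth, compactly supported
function of mean zero, and let $M$ be the Hardy--Littlewood maximal operator.
Chang, Wilson and Wolff \cite{CWW} showed that
\[
\int_{\RN}(Sf)^2w\,dx\le C\int_{\RN}|f|^2Mw\,dx
\]
for every weight $w$. Chanillo and Wheeden \cite{CW} dispensed with compact
support and obtained $L^p$ and weak-type versions.

Gong and Yan \cite{GY} extended these results to area integrals of self-adjoint
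operators, whose kernels need not be smooth. They use finite propagation speed
for the wave equation to build a $g^*$ function with compactly supported kernels,
and show that it dominates each area integral pointwise. They then estimate it by
a Whitney decomposition, the method of Duong and McIntosh \cite{DM}, and kernel
bounds for spectral multipliers. A later route, which allows more general
operators, is sparse domination; see Bui and Duong \cite{BD} and Cao, Si and Zhang
\cite[Theorem 1.3]{CSZ}. It starts from the unweighted weak-type $(1,1)$ theorem
and needs a local oscillation formula and a reduction of dilated averages to
dyadic ones. The purpose of this note is to prove the inequalities of \cite{GY}
directly from the size of the kernels and the spectral theorem.

\medskip
\noindent{\bf 1.2. Assumptions, notation and definitions.}
We keep the hypotheses of \cite{GY}.

\smallskip
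\noindent{\bf Assumption $(H_1)$.}
The operator $L$ is non-negative and self-adjoint on $L^2(\RN)$, and $e^{-tL}$
has a kernel $p_t$ with
\[
|p_t(y,z)|\le Ct^{-n/2}e^{-c|y-z|^2/t},\qquad t>0,\ y,z\in\RN.\tag{$GE$}
\]

\noindent{\bf Assumption $(H_2)$.} In addition,
\[
|\nabla_yp_t(y,z)|\le Ct^{-(n+1)/2}e^{-c|y-z|^2/t},
\qquad t>0,\ y,z\in\RN.\tag{$G$}
\]

All four area integrals have the form
\begin{equation}\label{T}
Tf(x)=\bigg(\iint_{|x-y|<t}|\theta_tf(y)|^2\,\frac{dy\,dt}{t^{n+1}}\bigg)^{1/2}.
\end{equation}
The horizontal ones, $s_h$ and $s_p$, and the vertical ones, $S_H$ and $S_P$,
correspond respectively to
\begin{equation}\label{four}
\theta_t=t^2Le^{-t^2L},\qquad t\SL\,e^{-t\SL},\qquad
t\nabla e^{-t^2L},\qquad t\nabla e^{-t\SL}.
\end{equation}
A weight is a non-negative locally integrable function $w$, and
$w(E)=\int_Ew\,dx$.

\medskip
\noindent{\bf 1.3. Statement of the main results.}
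The next two statements are Theorems 1.1 and 1.2 of \cite{GY}, where $f$ is
taken in the Schwartz class.

\begin{theorem}\label{th1}
Assume $(H_1)$, and let $T$ be $s_h$ or $s_p$. For every weight $w$ and every
$f\in L^1(\RN)\cap L^2(\RN)$,
\begin{align*}
&{\rm(a)}\quad \int_{\RN}(Tf)^pw\,dx\le C_p\int_{\RN}|f|^pMw\,dx, &&1<p\le2,\\
&{\rm(b)}\quad w\{Tf>\lambda\}\le\frac C\lambda\int_{\RN}|f|\,Mw\,dx, &&\lambda>0,\\
&{\rm(c)}\quad \int_{\RN}(Tf)^pw\,dx\le
 C_p\int_{\RN}|f|^p(Mw)^{p/2}w^{1-p/2}\,dx, &&2<p<\infty.
\end{align*}
\end{theorem}

In (c) we read $w^{1-p/2}=\infty$ where $w=0$, and $0\cdot\infty=0$.

\begin{theorem}\label{th2}
Assume $(H_1)$ and $(H_2)$. Then {\rm(a)}, {\rm(b)} and {\rm(c)} also hold when
$T$ is $S_H$ or $S_P$.
\end{theorem}

The proof also yields \cite[Theorem 1.3]{GY}, which for the classical area
integral goes back to \cite{CWW, FP}. Here $\|w\|_{A_1}=\|Mw/w\|_\infty$.

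\begin{theorem}\label{th3}
Let $T$ and $f$ be as in Theorem \ref{th1} or \ref{th2}. For $w\in A_1$ and
$2<p<\infty$,
\[
\|Tf\|_{L^2(w)}\le C\|w\|_{A_1}^{1/2}\|f\|_{L^2(w)},\qquad
\|Tf\|_p\le Cp^{1/2}\|f\|_p .
\]
\end{theorem}

The argument has two steps. The first, Proposition \ref{weight}, removes the
weight from both the $L^2$ estimate and the weak-type estimate. As in
\cite{CWW, CW, GY}, we sort the points $(y,t)$ by the average of $w$ over
$B(y,t)$ and cut $f$ along level sets of $Mw$. In those papers compact support
makes the troublesome interactions vanish. We observe that the size of the kernel
already makes them geometrically small, so there is no need to manufacture
compactly supported kernels.

The second step, Lemma \ref{energy}, is an unweighted energy bound over the set
where $Mf\le\lambda$. It is an analogue of Burkholder's bound for a stopped
martingale square function \cite{Bu}. For the Laplace--Beltrami operator, a bound
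of this kind was recently derived from positivity and the chain rule by Li, Li
and Li \cite{LLL}; our assumptions provide neither tool. Instead we expand a
square at a variable scale, in the manner of Kolmogorov, Seliverstov and Plessner
(see \cite[Chapter XIII]{Z}), and find that the integral in $t$ is exactly a
Poisson kernel. The leftover term is a Marcinkiewicz integral, as in
\cite[Chapter I]{St}. The final passage to $p\ne2$, by interpolation and duality,
is that of \cite{CW, GY}.

Section 2 lists the standard facts we quote and establishes two properties of
$\theta_t$. Section 3 contains the first step and the case $p=2$. Section 4
contains the second step and completes Theorems \ref{th1} and \ref{th2}.
Theorem \ref{th3} is read off in Section 5. Constants $C,c>0$ depend only on $n$
and the constants in $(GE)$ and $(G)$, and $C_p$ may also depend on $p$.

\section{Notation and preliminaries}

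From now on $\theta_t$ is any of the families \eqref{four}, with $(H_2)$ assumed
for the last two, and $T$ is given by \eqref{T}. Balls are open. We put
\[
Mh(x)=\sup_{r>0}\frac1{r^n}\int_{B(x,r)}|h|\,dz,\qquad
P_t(x)=\frac{t}{(t+|x|)^{n+1}} .
\]
This $M$ is pointwise comparable to the other usual versions of the maximal
operator. If $|x-y|\le2t$, then $P_t(y-z)\le CP_t(x-z)$, and summing over dyadic
annuli gives
\begin{equation}\label{P1}
(P_t*|h|)(y)\le C(P_t*|h|)(x)\le CMh(x).
\end{equation}
Since $P_t(u)\le C(t/r)P_r(u)$ for $|u|\ge r$, it follows that
\begin{equation}\label{P2}
(P_t*|h|)(y)\le C\,\frac tr\,Mh(x)
\quad\text{if $|x-y|\le2t$ and $h=0$ on $B(x,r)$.}
\end{equation}

We quote three standard results. The first is the pair of Fefferman--Stein
inequalities \cite{FS}, valid for every weight:
\begin{equation}\label{FS}
w\{Mh>s\}\le\frac Cs\int_{\RN}|h|\,Mw\,dx,\qquad
\int_{\RN}(Mh)^2w\,dx\le C\int_{\RN}|h|^2Mw\,dx.
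\end{equation}
The second concerns $M_wh(x)=\sup_rw(B(x,r))^{-1}\int_{B(x,r)}|h|w\,dz$, where
balls with $w(B(x,r))=0$ are omitted. By Besicovitch's covering theorem, $M_w$ is
of weak type $(1,1)$ for $w\,dx$ with a dimensional constant
\cite[Theorem 2.19]{Ma}. Interpolating with $L^\infty$ gives
\begin{equation}\label{Bes}
\|M_wh\|_{L^q(w)}\le Cq'\|h\|_{L^q(w)},\qquad 1<q<\infty,\quad q'=q/(q-1).
\end{equation}
The third is that under $(H_1)$ the kernel $t\partial_tp_t$ also satisfies $(GE)$,
with other constants \cite[Theorem 6.17]{Ou}.

The two lemmas below contain all that we use about $L$. Let $q_t(y,z)$ denote the
kernel of $e^{-t\SL}$.

\begin{lemma}\label{size}
The kernels of $e^{-t\SL}$, $t\SL\,e^{-t\SL}$ and $\theta_t$ are bounded in
absolute value by $CP_t(y-z)$.
\end{lemma}

\begin{proof}
For $t^2Le^{-t^2L}$ and $t\nabla e^{-t^2L}$ this follows from the Gaussian bounds
just quoted and from $(G)$. For the others, use the subordination formula
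\[
q_t(y,z)=\frac1{2\sqrt\pi}\int_0^\infty\frac t{\sqrt s}\,e^{-t^2/4s}\,
p_s(y,z)\,\frac{ds}s .
\]
Applying $-t\partial_t$ multiplies the integrand by $t^2/(2s)-1$. Applying
$t\nabla_y$ multiplies its Gaussian majorant by $Ct/\sqrt s$, by $(G)$. Half of
the exponent $t^2/4s$ absorbs either factor, so each kernel is at most
\[
Ct\int_0^\infty s^{-(n+1)/2}e^{-c(t^2+|y-z|^2)/s}\,\frac{ds}s
\le CP_t(y-z).\qedhere
\]
\end{proof}

\begin{lemma}\label{form}
For $h\in L^2(\RN)$ and $t>0$,
\begin{equation}\label{Q}
\|\theta_th\|_2^2\le C\big\langle t\SL\,e^{-t\SL}h,h\big\rangle .
\end{equation}
Consequently,
\begin{equation}\label{L2}
\int_0^\infty\|\theta_th\|_2^2\,\frac{dt}t\le C\|h\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
For the horizontal families, \eqref{Q} follows from the spectral theorem, since
$\xi^4e^{-2\xi^2}+\xi^2e^{-2\xi}\le C\xi e^{-\xi}$ for $\xi\ge0$.

For the vertical families, put $u=L^{1/4}e^{-t\SL/2}h$, so that the inner product
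in \eqref{Q} equals $t\|u\|_2^2$. The operator $L$ is injective, because $(GE)$
gives $\|e^{-sL}\|_{L^2\to L^\infty}\to0$ as $s\to\infty$. Hence the identity
$\int_0^\infty e^{-s\xi}s^{-1/2}ds=\sqrt{\pi/\xi}$, for $\xi>0$, gives
\[
e^{-t\SL}h=\frac1{\sqrt\pi}\int_0^\infty e^{-(s+t/2)\SL}u\,\frac{ds}{\sqrt s}
\]
as an improper integral in $L^2$. By Lemma \ref{size},
$\|\nabla e^{-s\SL}\|_{L^2\to L^2}\le C/s$. As $\nabla$ is closed,
\[
\|t\nabla e^{-t\SL}h\|_2\le Ct\,\|u\|_2\int_0^\infty\frac{ds}{(s+t/2)\sqrt s}
\le C\sqrt t\,\|u\|_2 .
\]
This is \eqref{Q} for $t\nabla e^{-t\SL}$. To get it for $t\nabla e^{-t^2L}$,
replace $h$ by $m(t\SL)h$, where $m(\xi)=e^{\xi-\xi^2}$; this multiplies
$\|u\|_2$ by at most $\sup m=e^{1/4}$.

Finally, integrating \eqref{Q} against $dt/t$ gives \eqref{L2}.
\end{proof}

\section{An auxiliary inequality}

\subsection{Removing the weight}
For a non-empty closed set $F\subset\RN$, let
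\[
\Gamma(F)=\{(y,t):\dist(y,F)<t\},\qquad
\EF(h)=\iint_{\Gamma(F)}|\theta_th(y)|^2\,\frac{dy\,dt}t .
\]
Let $w$ be a bounded weight that does not vanish almost everywhere. Then
$0<Mw<\infty$ everywhere, so the sets
\[
E_k=\{2^{n(k-1)}<Mw\le2^{nk}\},\qquad k\in\mathbb Z,
\]
partition $\RN$. For $f\in L^1\cap L^2$ we write $f_k=f\chi_{E_k}$.

\begin{prop}\label{weight}
With this notation,
\[
\int_F(Tf)^2w\,dx\le C\sum_ka_k^2,\qquad\text{where}\quad
a_k^2=2^{nk}\EF(f_k)+\int_F(Mf_k)^2w\,dx .
\]
\end{prop}

\begin{proof}
Put $v(y,t)=t^{-n}w(F\cap B(y,t))$. For $G\ge0$, Fubini's theorem gives
\begin{equation}\label{Fub}
\int_F\bigg(\iint_{|x-y|<t}G(y,t)\,\frac{dy\,dt}{t^{n+1}}\bigg)w(x)\,dx
=\iint G(y,t)\,v(y,t)\,\frac{dy\,dt}t .
\end{equation}
The sets $A_j=\{2^{n(j-1)}<v\le2^{nj}\}$ partition $\{v>0\}$, which is contained
in $\Gamma(F)$. By \eqref{Fub} and the triangle inequality on each $A_j$,
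\[
\int_F(Tf)^2w\,dx\le\sum_j\Big(\sum_kN_{jk}\Big)^2,\qquad
N_{jk}^2=\iint_{A_j}|\theta_tf_k(y)|^2\,v(y,t)\,\frac{dy\,dt}t .
\]
By Young's inequality on $\mathbb Z$, it is enough to prove
\begin{equation}\label{AO}
N_{jk}\le C\,2^{-|j-k|/2}a_k .
\end{equation}

\smallskip
\noindent{\it Case 1: $j\le k+2$.}
Here $N_{jk}^2\le2^{nj}\EF(f_k)\le2^{n(j-k)}a_k^2$, which gives \eqref{AO}.

\smallskip
\noindent{\it Case 2: $j\ge k+3$.}
We may assume that $E_k\neq\emptyset$. Let $(y,t)\in A_j$, $|x-y|<t$ and
$z\in E_k$. Since $B(y,t)\subset B(z,|x-z|+2t)$ and $Mw(z)\le2^{nk}$,
\[
2^{n(j-1)}t^n<w(B(y,t))\le2^{nk}(|x-z|+2t)^n .
\]
Thus $|x-z|>(2^{j-k-1}-2)t\ge2^{j-k-2}t$. Setting $r(x)=\dist(x,E_k)$ and using
Lemma \ref{size} and \eqref{P2}, we obtain
\[
t\le2^{k-j+2}r(x)\qquad\text{and}\qquad
|\theta_tf_k(y)|\le C\,\frac t{r(x)}\,Mf_k(x).
\]
Now apply \eqref{Fub} to $G=\chi_{A_j}|\theta_tf_k|^2$. Points $x$ with $r(x)=0$
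contribute nothing, and
\[
N_{jk}^2\le C\int_F(Mf_k)^2
\bigg(\int_0^{2^{k-j+2}r(x)}\frac{t^2}{r(x)^2}\,\frac{dt}t\bigg)w\,dx
\le C\,4^{k-j}a_k^2 .
\]
This gives \eqref{AO} again.
\end{proof}

\subsection{Weighted $L^2$ estimate}

\begin{cor}\label{CWW}
For every weight $w$ and every $f\in L^1\cap L^2$,
\[
\int_{\RN}(Tf)^2w\,dx\le C\int_{\RN}|f|^2Mw\,dx .
\]
\end{cor}

\begin{proof}
By monotone convergence applied to $\min(w,N)$, we may take $w$ bounded and
non-zero. Use Proposition \ref{weight} with $F=\RN$. Since $2^{nk}\le2^nMw$ on
$E_k$, estimates \eqref{L2} and \eqref{FS} give $a_k^2\le C\int_{E_k}|f|^2Mw\,dx$.
Now sum over $k$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\subsection{Weak-type $(1,1)$ estimate}
We need the following substitute for \eqref{L2}, in which no weight appears.

\begin{lemma}\label{energy}
Let $F$ be closed and non-empty, let $h\in L^1\cap L^2$, and suppose that
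$Mh\le\lambda$ on $F$. Then $\EF(h)\le C\lambda\|h\|_1$.
\end{lemma}

\begin{proof}
Let $d(z)=\dist(z,F)$. By \eqref{P1}, applied at a nearest point of $F$,
\begin{equation}\label{bdd}
(P_t*|h|)(y)\le C\lambda\qquad\text{whenever } d(y)\le2t .
\end{equation}
For each $t$, split $h$ into $g_t=h\chi_{\{d<2t\}}$ and $b_t=h\chi_{\{d\ge2t\}}$.

\smallskip
\noindent{\it The term $g_t$.}
Fix $\varepsilon>0$ and put $\rho=\max(\varepsilon,d/2)$. For $t>\varepsilon$ we
have $g_t=h\chi_{\{\rho<t\}}$. The kernel of $\SL\,e^{-t\SL}$ is $-\partial_tq_t$,
and $q_t\to0$ as $t\to\infty$. So \eqref{Q} gives
\begin{align*}
\int_\varepsilon^\infty\|\theta_tg_t\|_2^2\,\frac{dt}t
&\le C\int_\varepsilon^\infty\big\langle\SL\,e^{-t\SL}g_t,g_t\big\rangle\,dt\\
&=C\iint h(z)\overline{h(y)}\int_{\max(\rho(y),\rho(z))}^\infty
 \big(-\partial_tq_t(y,z)\big)\,dt\,dy\,dz\\
&=C\iint h(z)\overline{h(y)}\,q_{\max(\rho(y),\rho(z))}(y,z)\,dy\,dz .
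\end{align*}
Fubini's theorem applies because $h\in L^1$, $\rho\ge\varepsilon$ and
$|\partial_tq_t|\le Ct^{-n-1}$. By Lemma \ref{size}, the last kernel is at most
$CP_{\rho(y)}(y-z)+CP_{\rho(z)}(y-z)$ in absolute value. By symmetry and
\eqref{bdd}, the whole expression is therefore at most
\[
C\int_{\RN}|h(y)|\,(P_{\rho(y)}*|h|)(y)\,dy\le C\lambda\|h\|_1 .
\]
This bound does not depend on $\varepsilon$, so we may let $\varepsilon\to0$.

\smallskip
\noindent{\it The term $b_t$.}
On $\Gamma(F)$ we have $|\theta_tb_t(y)|\le C\lambda$, by Lemma \ref{size} and
\eqref{bdd}. Also, if $d(y)<t$ and $d(z)\ge2t$, then
$|y-z|\ge d(z)-d(y)\ge d(z)/2$. Bounding one factor $|\theta_tb_t|$ by $C\lambda$
and the other by Lemma \ref{size}, we get
\begin{align*}
\iint_{\Gamma(F)}|\theta_tb_t(y)|^2\,\frac{dy\,dt}t
&\le C\lambda\int_{\{d>0\}}|h(z)|\int_0^{d(z)/2}\!\!\int_{|y-z|\ge d(z)/2}
 \frac{dy\,dt}{|y-z|^{n+1}}\,dz\\
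&\le C\lambda\|h\|_1 .
\end{align*}
Adding the two terms proves the lemma.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
As in Corollary \ref{CWW}, we may take $w$ bounded and non-zero. The set
$F=\{Mf\le\lambda\}$ is closed, and it is non-empty because its complement has
finite measure. On $F$ we have $Mf_k\le\lambda$ for every $k$. Lemma \ref{energy}
and \eqref{FS} therefore give
\[
a_k^2\le C\lambda\,2^{nk}\|f_k\|_1+\int_0^\lambda2s\,w\{Mf_k>s\}\,ds
\le C\lambda\int_{E_k}|f|\,Mw\,dx .
\]
By Chebyshev's inequality, \eqref{FS} and Proposition \ref{weight},
\[
w\{Tf>\lambda\}\le w\{Mf>\lambda\}+\frac1{\lambda^2}\int_F(Tf)^2w\,dx
\le\frac C\lambda\int_{\RN}|f|\,Mw\,dx .\qedhere
\]
\end{proof}

\subsection{Estimate for $1<p\le2$}
Again we may take $w$ bounded. The operator $T$ is sublinear on $L^1\cap L^2$, a
class closed under truncation. From the measure $Mw\,dx$ to the measure $w\,dx$,
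it is of weak type $(1,1)$ by (b) and of strong type $(2,2)$ by Corollary
\ref{CWW}. The Marcinkiewicz interpolation theorem gives (a). \qed

\subsection{Estimate for $2<p<\infty$}
We may assume that $w$ is non-zero and that the right side of (c) is finite. Then
$Mw>0$ everywhere, so $f=0$ almost everywhere on $\{w=0\}$. Let $q=(p/2)'$, and
let $h\ge0$ satisfy $\|h\|_{L^q(w)}=1$. Then $hw$ is a weight, and
$M(hw)\le Mw\cdot M_wh$ by the definitions. Corollary \ref{CWW} and H\"older's
inequality give
\begin{align*}
\int_{\RN}(Tf)^2hw\,dx
&\le C\int_{\{w>0\}}|f|^2\,\frac{Mw}w\,(M_wh)\,w\,dx\\
&\le C\,\|M_wh\|_{L^q(w)}
 \bigg(\int_{\RN}|f|^p(Mw)^{p/2}w^{1-p/2}\,dx\bigg)^{2/p}.
\end{align*}
Apply \eqref{Bes}, where $q'=p/2$, and take the supremum over $h$. The result is
\begin{equation}\label{c}
\|Tf\|_{L^p(w)}\le Cp^{1/2}
\bigg(\int_{\RN}|f|^p(Mw)^{p/2}w^{1-p/2}\,dx\bigg)^{1/p}.
\end{equation}
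This is (c), and Theorems \ref{th1} and \ref{th2} are proved. \qed

\section{Proof of Theorem \ref{th3}}

The first inequality is Corollary \ref{CWW} together with $Mw\le\|w\|_{A_1}w$.
The second is \eqref{c} with $w=1$. \qed

\bigskip
\noindent{\bf Remarks.}

\smallskip
(i) Section 3 uses only the bound $CP_t(y-z)$ for the kernel of $\theta_t$ and
the unweighted estimate \eqref{L2}. So the Chang--Wilson--Wolff inequality, and
with it (c), holds for every family of integral operators with these two
properties. No smoothness, cancellation or semigroup is required.

\smallskip
(ii) Gong and Yan also give an application to the growth of $\|T\|_{L^p(w)}$ with
the $A_p$ constant of $w$ \cite[Theorem 1.4]{GY}. It rests on a separate argument
with local sharp maximal functions, which we do not revisit. For sharp estimates
of that kind, see \cite{BD}.

\end{document}
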